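# Complexity of the empirical risk of generalized linear models: local minima and saddles of fixed index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the empirical risk of a generalized linear model on the unit sphere of $\mathbb R^d$, with $n$ Gaussian samples and $n/d\to\alpha>1$. For every fixed $k\ge0$ we find the exponential growth rate of the mean number of critical points of index $k$ with prescribed risk and overlap. This answers a question of Maillard, Ben Arous and Biroli. For local minima, only upper bounds were known. The exact rate contains an additional term, the cost of suppressing the outliers of the Hessian, and we show that this term can make the known bounds strict.

## 1 Introduction

This paper counts the local minima, and the saddles of each fixed index, of a non-convex empirical risk in high dimension.

Let $x_1,\dots,x_n$ be independent standard Gaussian vectors in $\mathbb R^d$, with $n/d\to\alpha\in(1,\infty)$. Fix $r\ge1$, and let the signal $\Theta$ be a $d\times r$ matrix with orthonormal columns. Given a loss $\ell(u)$, where $u=(y,w)\in\mathbb R\times\mathbb R^r$, put
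$$R_n(\theta)=\frac1n\sum_{i=1}^n\ell(u_i),\qquad u_i=(x_i\cdot\theta,\ \Theta^Tx_i),\qquad \theta\in\mathbb S^{d-1}.\tag{1.1}$$
We write $g=\partial_y\ell$ and $D=\partial_y^2\ell$, and impose three conditions on the loss.

**Assumption I** (Growth). The function $\ell$ is real analytic. For some even $p\ge2$, as $|u|\to\infty$,
$$|\ell|+|u||g|+g^2=o(|u|^p),\qquad D=O(|u|^p).$$

**Assumption II** (Non-degeneracy). For each $\gamma>0$, the functions $1,\ \ell,\ yg,\ w_1g,\dots,w_rg,\ |u|^p,\ (1+\gamma D)^{-1}$ are linearly independent. So are $g,\ yD,\ w_1D,\dots,w_rD$.

**Assumption III** (Integrability). Let $v_1,v_2,\dots$ be independent $N(0,2I_{r+1})$ vectors. Then $\mathbb E|g(v_1)|^{-\kappa}<\infty$ for some $\kappa>1/\alpha$, and $\sum_{i\le j_0}v_ig(v_i)$ has a bounded density for some $j_0$.

Example 1 verifies these conditions for least squares with a sigmoid activation, and for phase retrieval when $\alpha>3/2$.

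Let $Q\subset\mathbb R^r$ be open, with closure inside the open unit ball, and let $E\subset\mathbb R$ be open. If $p=2$, set $B=\infty$. If $p>2$, fix any $B<\infty$. With $i(\cdot)$ the number of negative eigenvalues, define
$$\mathrm{Crt}_{n,k}=\#\Big\{\theta:\ \nabla R_n=0,\ \ i(\nabla^2R_n)=k,\ \ \Theta^T\theta\in Q,\ \ R_n\in E,\ \ \tfrac1n\textstyle\sum_i|u_i|^p<B\Big\}.$$
The derivatives are Riemannian. The last restriction is void for $p=2$.

Maillard, Ben Arous and Biroli [MBB20] found the growth rate of the mean number of all critical points, under an unproved hypothesis on the Hessian. They posed the count at fixed index as an open problem. Asgari, Montanari and Saeed [AMS] proved an upper bound for local minima in a wider class of models on Euclidean space (see also [MS]), and left the lower bound open. Maillard, Bonnaire and Biroli [MBB26] derived a smaller upper bound, at the level of rigor of theoretical physics. They observed numerically that the points it counts can still have a negative outlier in their Hessian.

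To state our formula, let $\mu_q$ be the Gaussian law of $u_1$ when $\Theta^T\theta=q$, and put
$$s=(I-qq^T)^{-1/2}(w-qy).$$
We write $\nu[\cdot]$ for integration against a probability measure $\nu$ on $\mathbb R^{r+1}$, and set
$$\lambda=-\nu[yg],\qquad f(\gamma)=f_\nu(\gamma)=\alpha\,\nu[\log(1+\gamma D)]+\alpha\lambda\gamma-\log(\alpha\gamma)-1.\tag{1.2}$$
Here $\gamma>0$ must be *admissible*, meaning that $1+\gamma D>0$ holds $\nu$-a.s. An absolutely continuous $\nu$ with finite $p$th moment is *stable* if $f'(\gamma)\ge0$ for some admissible $\gamma$. The smallest such $\gamma$ is denoted by $\gamma_*$. Define the $r\times r$ matrix
$$S(\gamma)=\lambda I+\nu\Big[\frac{D\,ss^T}{1+\gamma D}\Big]+\gamma\,\frac{\nu\big[\frac{Dg\,s}{1+\gamma D}\big]\,\nu\big[\frac{Dg\,s}{1+\gamma D}\big]^T}{\nu\big[\frac{g^2}{1+\gamma D}\big]}.\tag{1.3}$$
For a nondecreasing integer-valued function $N$, put
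$$\mathcal I_k^-(N)=\frac12\int_0^{\gamma_*}(N-k)_+\,|f'|\,d\gamma,\qquad \mathcal I_k^+(N;b)=\frac12\int_0^b(k-N)_+\,(f')_+\,d\gamma.\tag{1.4}$$
Let $\bar\gamma=1/\sup_u(-D(u))_+\in[0,\infty]$, which depends only on the loss. With $\mathrm{KL}$ the relative entropy, define
$$\begin{aligned}\Phi(q,\nu)&=\frac12\log\frac{e\alpha(1-|q|^2)}{\nu[g^2]}+f(\gamma_*)-\alpha\,\mathrm{KL}(\nu|\mu_q),\\ I_k(q,\nu)&=\mathcal I_k^-\big(i(S)\big)+\mathcal I_k^+\big(i(S);\bar\gamma\big).\end{aligned}\tag{1.5}$$
Let $\mathcal M$ be the set of pairs $(q,\nu)$ with $q\in Q$ and $\nu$ stable, such that
$$\mathrm{KL}(\nu|\mu_q)<\infty,\qquad \nu[sg]=0,\qquad\nu[\ell]\in E,\qquad \nu[|u|^p]<B.$$

**Theorem 1.1.** *Under Assumptions I, II and III, for every fixed $k\ge0$,*
$$\lim_{n\to\infty}\frac1d\log\mathbb E\,\mathrm{Crt}_{n,k}=\Sigma_k:=\sup_{(q,\nu)\in\mathcal M}\big[\Phi(q,\nu)-I_k(q,\nu)\big].$$

*Remark 1.1.* For $r=1$ the function $S$ is scalar and strictly decreasing. If it is positive on $(0,\gamma_*)$ then $I_0=0$, and if it is negative there then $I_0=\infty$. Otherwise it has a zero $\tau$, and
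$$I_0=\tfrac12[f(\tau)-f(\gamma_*)].$$

*Remark 1.2.* For $k\ge r$, each further negative direction costs $\frac12\int_0^{\bar\gamma}(f')_+$. Thus $\Sigma_k$ is nonincreasing in this range, as for spherical spin glasses [ABC]. The cutoff $\bar\gamma$ appears because one sample with very negative $D$ creates a negative direction at no exponential cost. If $D$ is unbounded below, as in quartic phase retrieval, all indices $k\ge r$ have the same complexity.

In the present setting with $r=1$, the two earlier bounds on $\Sigma_0$ take the following form (see [MBB26, Section 2]):
$$\bar\Sigma=\sup_{\mathcal M}\Phi,\qquad \tilde\Sigma_0=\sup\{\Phi(q,\nu):(q,\nu)\in\mathcal M,\ S(0)\ge0\}.$$
The first is the spherical version of the bound in [AMS], and the second is the bound of [MBB26]. Neither is sharp in general.

**Theorem 1.2.** *Let $r=1$, $E=\mathbb R$, and $\ell=\frac12(\phi(y)-\phi(w))^2$ with $\phi(y)=y^2/(1+y^2)$. There is $\delta>0$ such that, for $Q=(-\delta,\delta)$ and all large $\alpha$,*
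$$-\infty<\Sigma_0<\tilde\Sigma_0<\Sigma_1\le\bar\Sigma.$$

We now describe the proof and its sources. For spiked Gaussian landscapes the Hessian is a deformed GOE matrix, and the analogue of $I_0$ is known [BMMN, Pi]. Here the Hessian is a sample covariance matrix with signed weights, bordered by $r$ columns that are correlated with the weights. The large deviation results of [Ma, HM] concern one extreme eigenvalue, with no border and no outlying weights.

We read the index from Schur complements and reduce it to large deviations of Gaussian quadratic forms with resolvent coefficients. Auffinger and Zeng [AZ] used this technique for fields with isotropic increments, and a related one appears in [BGM]. In our case the border is not independent of the bulk block, so we eliminate the small block first. This turns the border into deterministic outlying weights, located at the zeros of $\det S$, each carried by its own independent Gaussian vector. Additional negative directions are handled by the spherical-integral tilt of Guionnet and Husson [GH20, GH21]. An approximation lemma then removes the gap between the upper and lower bounds caused by marginally stable measures and by mass escaping to infinity.

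Section 2 contains preliminaries and the Kac–Rice formula. Section 3 proves the random matrix estimates. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. The Appendix treats determinants and exponential tightness.

## 2 Notation and the Kac–Rice formula

Constants $c,C>0$ may change from line to line. We write $L_n=\frac1n\sum_i\delta_{u_i}$. For a symmetric matrix $A$, the matrix $A^\varepsilon$ is obtained by replacing each eigenvalue $x$ with $x\vee\varepsilon$. An event is *negligible* if its probability is $O(e^{-Kn})$ for every $K$. We use Haynsworth's formula: for invertible $A$,
$$i\begin{pmatrix}A&V\\V^T&W\end{pmatrix}=i(A)+i(W-V^TA^{-1}V).\tag{2.1}$$
By analyticity, a nontrivial combination of either list in Assumption II vanishes only on a Lebesgue null set. In particular, the level sets of $D$ are null.

### 2.1 The bulk of the spectrum

Let $\nu$ be absolutely continuous with finite $p$th moment. In Lemmas 2.1 and 2.2 and Sections 3.2–3.4, the number $\lambda$ in (1.2) may be arbitrary. We have
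$$f'(\gamma)=\alpha\lambda+\alpha\,\nu\Big[\frac D{1+\gamma D}\Big]-\frac1\gamma,\qquad \gamma^2f''(\gamma)=1-\alpha\,\nu\Big[\Big(\frac{\gamma D}{1+\gamma D}\Big)^2\Big].\tag{2.2}$$
On the admissible interval, $f'+1/\gamma$ and $\gamma^2f''$ are strictly decreasing, and $f'\le\alpha\lambda+\alpha/\gamma$. So $f'$ increases from $f'(0+)=-\infty$, and afterwards it may decrease.

Let $T$ be a deterministic symmetric matrix of size $n+O(1)$ whose spectral measure converges to the law of $D$ under $\nu$. Let $Z$ be a standard Gaussian matrix with $m=d+O(1)$ columns, let $\lambda_n\to\lambda$, and put
$$M=\lambda_n+\tfrac1nZ^TTZ.\tag{2.3}$$
The spectral measure of $M$ converges in probability to a deterministic law $\rho$ [SB]. We use the following description of its support [SC, Theorems 4.1 and 4.2], in which $f'$ and $f''$ denote the expressions (2.2). For $x\in\mathbb R$ and $\gamma>0$, these two statements are equivalent:

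- $x\notin\operatorname{supp}\rho$ and $\int\frac{\rho(dz)}{z-x}=\alpha\gamma$;
- $-1/\gamma$ is outside the support of the law of $D$, $f'(\gamma)=\alpha x$, and $f''(\gamma)>0$.

Also $\int|x|\,d\rho\le|\lambda|+\nu[|D|]$, by the triangle inequality for the trace norm. The formula for the logarithmic potential below appears in [MS] for bounded $D$.

**Lemma 2.1.** *The measure $\nu$ is stable if and only if $\operatorname{supp}\rho\subset[0,\infty)$. In that case $\gamma(t)=\frac1\alpha\int\frac{d\rho}{x+t}$ maps $[0,\infty)$ bijectively onto $(0,\gamma_*]$, and*
$$U(t):=\int\log(x+t)\,d\rho=f(\gamma(t))+\alpha t\gamma(t).\tag{2.4}$$
*If $f'>0$ at some admissible point, then $\min\operatorname{supp}\rho>0$ and (2.4) also holds for small $t<0$.*

*Proof.* Suppose that $\nu$ is stable. Then $f''>0$ on $(0,\gamma_*)$, and $f'$ maps this interval onto $(-\infty,0)$. So $\rho$ gives no mass to $(-\infty,0)$, and $f'(\gamma(t))=-\alpha t$. If $f'$ takes a positive value, then $f''(\gamma_*)>0$, and the same argument works slightly beyond $\gamma_*$. Both sides of (2.4) have derivative $\alpha\gamma(t)$, and both equal $\log t+o(1)$ at infinity.

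Conversely, suppose that $\operatorname{supp}\rho\subset[0,\infty)$. For $t>0$, the point $-1/\gamma(t)$ avoids the support of $D$, and $f'(\gamma(t))=-\alpha t$. Hence $D>-1/\gamma(0)$ a.s. If $\gamma(0)<\infty$, then $f'(\gamma(0))=0$ by monotone convergence, so $\nu$ is stable. If $\gamma(0)=\infty$, then $D>0$ a.s. and $\lambda=0$. This gives $\gamma f'(\gamma)\to\alpha-1>0$, contradicting $f'<0$. ∎

**Lemma 2.2.** *Let $h$ be bounded and continuous, and let $\delta>0$. The event $|\frac1m\operatorname{tr}h(M)-\int h\,d\rho|>\delta$ is negligible. If $\|T\|$ is bounded, the same holds for every Lipschitz $h$.*

*Proof.* Let $\|T\|\le C$ and let $h$ be Lipschitz. On the set $\{\|Z\|\le n^{3/4}\}$, the function $\frac1m\operatorname{tr}h(M)$ is $Cn^{-3/4}$-Lipschitz in $Z$, by the Hoffman–Wielandt inequality. The complement of this set has probability at most $e^{-cn^{3/2}}$. Apply Gaussian concentration to a Lipschitz extension. For general $T$, truncation at a high level changes $M$ by a matrix whose rank is an arbitrarily small fraction of $n$. ∎

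**Lemma 2.3.** *For $0\le\gamma<\gamma'$ and $e\in\mathbb R^r$, whenever (1.3) is defined at both points,*
$$e^T[S(\gamma)-S(\gamma')]e\ \ge\ (\gamma'-\gamma)\min_{a\in\mathbb R}\nu\Big[\frac{(D\,e\cdot s+ag)^2}{(1+\gamma D)(1+\gamma'D)}\Big].$$
*This holds also for discrete $\nu$. The minimum is at least $c|e|^2$, uniformly for $(q,\nu)$ in a weak neighborhood of any pair whose measure is absolutely continuous.*

*Proof.* Completing the square gives
$$e^TS(\gamma)e=\lambda|e|^2+\max_a\nu\Big[D(e\cdot s)^2-\frac{\gamma}{1+\gamma D}(D\,e\cdot s+ag)^2\Big].$$
Insert the maximizer for $\gamma'$ into the expression for $\gamma$. For the last claim, multiply the integrand by a continuous, compactly supported cutoff. The resulting Gram matrix of $(Ds,g)$ is continuous in $(q,\nu)$, and it is positive definite by Assumption II. ∎

### 2.2 The Kac–Rice formula

Set $m=d-r-1$. A *configuration* is a point $\mathbf u=(u_1,\dots,u_n)$ for which
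$$\lambda_n=-L_n[yg]\ne0,\qquad q_n=L_n[wg]/L_n[yg]\in Q,\qquad L_n[\ell]\in E,\qquad L_n[|u|^p]<B.$$
Let $\mathbf g=(g(u_i))_i$, and let $\mathbf s$ be the $n\times r$ matrix with rows $s(u_i)$, computed with $q_n$. Then $\mathbf s^T\mathbf g=0$. Let $\mathsf D$ be the compression of $\operatorname{diag}(D(u_i))$ to $\mathbf g^\perp$. Let the $m$ columns of $Z$ be independent standard Gaussian vectors in $\mathbf g^\perp$. Define
$$H=\lambda_n+\tfrac1n[\mathbf s,Z]^T\mathsf D\,[\mathbf s,Z],\qquad \Delta_k(\mathbf u)=\mathbb E\big[|\det H|\,\mathbf 1\{i(H)=k\}\big].$$
We write $\mathsf p_q$ for the density of $\mu_q$.

**Lemma 2.4.** *There are constants $C_n$, with $\frac1d\log C_n\to\frac12\log(e\alpha)$, such that*
$$\mathbb E\,\mathrm{Crt}_{n,k}=C_n\int\Big(\frac{1-|q_n|^2}{L_n[g^2]}\Big)^{m/2}|\lambda_n|^{-r}\,\Delta_k(\mathbf u)\prod_i\mathsf p_{q_n}(u_i)\,d\mathbf u,\tag{2.5}$$
*where the integral is over all configurations.*

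*Proof.* We condition on the labels, as in [MBB20]. Fix $\theta$ with $q=\Theta^T\theta$ and $|q|<1$. Complete the columns of $(\Theta-\theta q^T)(I-qq^T)^{-1/2}$ to an orthonormal basis of $\theta^\perp$, locally smoothly in $\theta$. The data $X=(x_i)$ then have coordinates $(\mathbf u,Z)$. The $u_i$ have law $\mu_q$, and $Z$ is an independent standard Gaussian $n\times m$ matrix. The gradient is
$$F=\Big((I-qq^T)^{-1/2}\big(L_n[wg]+\lambda_nq\big),\ \tfrac1nZ^T\mathbf g\Big),$$
and at a zero of $F$ the Hessian is $H$.

We first show that almost surely no zero has $\lambda_n=0$. Such a zero satisfies $\sum_iu_ig(u_i)=0$. The Jacobian of $u\mapsto ug(u)$ is $g^r(g+u\cdot\nabla g)$. It is not identically zero, since otherwise $t\mapsto tg(tu)$ would be constant and $g$ would vanish. At a solution $\mathbf u$, either the Jacobian is nonzero at some $u_i$, or all the $u_i$ lie in its zero set. So the solutions are covered by countably many manifolds of codimension at least $r+1$. The triples $(\theta,\mathbf u,Z)$ in question with $\mathbf g\ne0$ therefore have dimension at most $d-1+(n-1)(r+1+m)=nd-1$. Those with $\mathbf g=0$ have dimension at most $d-1+n(d-1)<nd$. The corresponding set of data is null.

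On $\{\lambda_n\ne0\}$, the derivative of $F$ in $(q,Z)$ is onto at every zero. The area formula for the projection of $\{F=0\}$ to the data space gives
$$\mathbb E\,\mathrm{Crt}_{n,k}=\int|\det H|\,\mathbf 1\,\delta(F)\,d\mathbb P(X)\,d\theta.$$
Here $\mathbf 1$ imposes the restrictions in the count, and $\delta(F)$ is the Leray measure, which may be computed in any coordinates.

The image of $d\theta$ under $\theta\mapsto q$ is $|\mathbb S^m|(1-|q|^2)^{(m-1)/2}dq$. Integrating over $q$ sets $q=q_n$ and gives the factor $(1-|q_n|^2)^{1/2}|\lambda_n|^{-r}$. Integrating over $Z$ conditions it on $Z^T\mathbf g=0$ and gives the factor $(2\pi L_n[g^2]/n)^{-m/2}$. Thus $C_n=|\mathbb S^m|(n/2\pi)^{m/2}$, and Stirling's formula applies. ∎

By Sard's theorem for the same projection, these critical points are a.s. non-degenerate. So $\mathrm{Crt}_{n,0}$ counts local minima.

## 3 Large deviations for the index

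### 3.1 Reduction to outlying weights

Let $H_{11}=\lambda_n+\mathbf s^T\mathsf D\mathbf s/n$. The function $|\det H|\mathbf 1\{i(H)=k\}$ is continuous in $H$. We may therefore assume that $H_{11}$ is invertible, after a change of $\lambda_n$ so small that $\Delta_k$ changes by at most $e^{-n^2}$. The Schur complement of $H_{11}$ in $H$ is the matrix $M$ of (2.3), with
$$T=\mathsf D-\tfrac1n\mathsf D\mathbf sH_{11}^{-1}\mathbf s^T\mathsf D,\qquad i(H)=i(H_{11})+i(M),\qquad\det H=\det H_{11}\det M.\tag{3.1}$$
The point is that $T$ does not depend on $Z$.

Let $S_n$ be (1.3) evaluated at $(q_n,L_n)$. Suppose that $R=\operatorname{diag}(1+\gamma D(u_i))^{-1}$ exists and that $\mathbf g^TR\mathbf g>0$. The inverse of $1+\gamma\mathsf D$ on $\mathbf g^\perp$ is $R-R\mathbf g\mathbf g^TR/\mathbf g^TR\mathbf g$, so
$$H_{11}-\tfrac\gamma n\mathbf s^T\mathsf D(1+\gamma\mathsf D)^{-1}\mathsf D\mathbf s=S_n(\gamma).$$
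Moreover $i(1+\gamma\mathsf D)=i(R)$, because for the form $R^{-1}$ the vector $R\mathbf g$ is positive and orthogonal to $\mathbf g^\perp$. Now take the two Schur complements of
$$\begin{pmatrix}H_{11}&\sqrt{\gamma/n}\,\mathbf s^T\mathsf D\\ \sqrt{\gamma/n}\,\mathsf D\mathbf s&1+\gamma\mathsf D\end{pmatrix}.$$
They give
$$i(H_{11})+i(1+\gamma T)=\#\{i:1+\gamma D(u_i)<0\}+i(S_n(\gamma)),\tag{3.2}$$
$$\det H_{11}\,\det(1+\gamma T)=\det(1+\gamma\mathsf D)\,\det S_n(\gamma).\tag{3.3}$$

In the rest of this section, $M$ is any sequence of the form (2.3) with $\nu$ stable. We assume that, for some $b\in[\gamma_*,\infty]$ and some bounded nondecreasing $N$,
$$i(1+\gamma T)\to N(\gamma)\quad\text{for almost every }\gamma\in(0,b).$$
By rotation invariance we take $T$ diagonal, with entries $t_1\le t_2\le\cdots$. Thus $M=\lambda_n+\frac1n\sum_it_iz_iz_i^T$, where the $z_i$ are the rows of $Z$.

Put $\tau_j=b\wedge\inf\{\gamma:N(\gamma)\ge j\}$. If $\tau_j<b$, then $-1/t_j\to\tau_j$. With $f(0)=\infty$, the shape of $f'$ gives
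$$\mathcal I_k^-(N)=\frac12\sum_{j>k}[f(\tau_j\wedge\gamma_*)-f(\gamma_*)],\qquad \mathcal I_k^+(N;b)=\frac12\sum_{j\in\mathcal P}\ \sup_{\gamma_*<\gamma<\tau_j}[f(\gamma)-f(\gamma_*)],\tag{3.4}$$
where $\mathcal P=\{j\le k:\tau_j>\gamma_*\}$.

### 3.2 Left tail of the index

**Proposition 3.1.** $\displaystyle\limsup\tfrac1d\log\mathbb P(i(M)\le k)\le-\mathcal I_k^-(N)$.

*Proof.* Let $J=\#\{j:\tau_j<\gamma_*\}$. We may assume $J>k$. Let $A$ be $M$ without its first $J$ rank-one terms, and let $Y$ have rows $z_1,\dots,z_J$. Put
$$\hat\tau=\operatorname{diag}(-1/t_j)_{j\le J},\qquad W=\tfrac1nY(A^\varepsilon)^{-1}Y^T.$$
Since $M\preceq A^\varepsilon-Y^T\hat\tau^{-1}Y/n$, formula (2.1) gives $i(M)\ge i(\hat\tau-W)$. So if $i(M)\le k$, Weyl's inequality bounds the $j$th smallest eigenvalue of $W$ by $\hat\tau_{j+k}$, for each $j\le J-k$.

The event $\|W\|>n$ is negligible. Approximate the eigenbasis of $W$ by an $n^{-2}$-net of $O(J)$, which has polynomial size. For some basis $(e_j)$ in the net, we get $e_j^TWe_j\le\tau_{j+k}+\delta$ for all $j\le J-k$.

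Given $A$ and a fixed basis, these quadratic forms are independent copies of $z^T(A^\varepsilon)^{-1}z/n$, with $z$ standard Gaussian. For $\tau=\gamma(t)\in(0,\gamma_*)$, Markov's inequality gives
$$\mathbb P\big(z^T(A^\varepsilon)^{-1}z\le n\tau\mid A\big)\le e^{nt\tau/2}\det\big(1+t(A^\varepsilon)^{-1}\big)^{-1/2}.$$
Apply Lemma 2.2 to $A$, and then let $\varepsilon\to0$. By (2.4), the exponent divided by $d$ tends to
$$\tfrac12[\alpha t\tau-U(t)+U(0)]=-\tfrac12[f(\tau)-f(\gamma_*)].$$
Multiply these bounds and let $\delta\to0$. ∎

### 3.3 Right tail of the index

**Proposition 3.2.** $\displaystyle\limsup\tfrac1d\log\mathbb P(i(M)\ge k)\le-\mathcal I_k^+(N;b)$.

*Proof.* Choose $\gamma_j\in(\gamma_*,\tau_j)$ for $j\in\mathcal P$. For large $n$ we have $1+\gamma_jt_i\ge c$ whenever $i\ge j$.

Fix $\varepsilon>0$, and replace each $t_i$ with $t_i\wedge L$. This can only increase the index. The new limit law $\rho_L$ is stochastically smaller than $\rho$ and tends to $\rho$ as $L\to\infty$. Take $L$ so large that $\frac1\alpha\int(x\vee\varepsilon)^{-1}d\rho_L<\min_j\gamma_j$.

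Put $M_j=\lambda_n+\frac1n\sum_{i\ge j}t_iz_iz_i^T$. Let $\mathcal V$ be the set of families $(v_j)_{j\in\mathcal P}$ in $\mathbb R^m$ whose Gram matrix $\Gamma$ is within $\delta$ of $\operatorname{diag}(\gamma_j)$. Define
$$\Lambda=\int_{\mathcal V}\exp\Big(-\frac n2\sum_{j\in\mathcal P}v_j^TM_jv_j\Big)dv.$$
Averaging over $z_i$ gives $\det(1+\Gamma T_i)^{-1/2}$, where $T_i=\operatorname{diag}(t_i\mathbf 1_{i\ge j})_{j\in\mathcal P}$. For small $\delta$ this is at most $e^{C\delta}\prod_{j\in\mathcal P,\,j\le i}(1+\gamma_jt_i)^{-1/2}$. Bounding $\mathcal V$ by a product of balls, we get
$$\mathbb E\Lambda\le e^{C\delta n+o(n)}\prod_{j\in\mathcal P}\Big(\frac{2\pi e\gamma_j}m\Big)^{m/2}\exp\Big(-\frac n2\big(\lambda\gamma_j+\nu[\log(1+\gamma_j(D\wedge L))]\big)\Big).\tag{3.5}$$

Suppose now that $i(M)\ge k$, and fix a $k$-dimensional subspace on which $M$ is negative definite. In decreasing order of $j\in\mathcal P$, choose orthonormal vectors $e_j$ in it with $e_j\perp z_1,\dots,z_{j-1}$. This is possible because each choice is subject to $k-1$ linear conditions. Then $e_j^TM_je_j<0$.

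Outside a negligible event, $a_j^2=\gamma_j-\frac1n\operatorname{tr}(M_j^\varepsilon)^{-1}$ is positive. Substitute $v_j=a_je_j+\xi_j$, so that
$$v_j^TM_jv_j\le\xi_j^TM_j^\varepsilon\xi_j+2a_je_j^TM_j\xi_j.$$
Let the $\xi_j$ be independent $N(0,(nM_j^\varepsilon)^{-1})$ vectors. Their covariances are at most $1/(n\varepsilon)$. So, with probability at least $\frac12$, both $\xi$ and $-\xi$ give points of $\mathcal V$. The linear term has mean zero on this symmetric event. Jensen's inequality and Lemma 2.2 yield
$$\Lambda\ge\frac12\prod_{j\in\mathcal P}\det\Big(\frac{nM_j^\varepsilon}{2\pi}\Big)^{-1/2}\ge e^{-\delta n}\prod_{j\in\mathcal P}\Big(\frac{2\pi}n\Big)^{m/2}\exp\Big(-\frac d2\int\log(x\vee\varepsilon)\,d\rho\Big),$$
again outside a negligible event.

Combine this with (3.5) by Markov's inequality. Let $\delta\to0$, $L\to\infty$ and $\varepsilon\to0$, in this order. The resulting exponent is $-\frac12\sum_j[f(\gamma_j)-f(\gamma_*)]$, and we optimize over the $\gamma_j$. ∎

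### 3.4 Prescribing the index

**Proposition 3.3.** *Suppose that $b<\infty$ and that $f'>0$ somewhere in $(0,b)$. Suppose that the set $\mathcal J=\{i:t_i\notin[-1/b,C]\}$ has bounded size. Suppose finally that either $N\ge k$ near $b$, or $f'<0$ near $b$. Then*
$$\liminf\frac1d\log\frac{\mathbb E\big[|\det M|\mathbf 1\{i(M)=k\}\big]}{\prod_{i\in\mathcal J}|t_i|}\ \ge\ f(\gamma_*)-\mathcal I_k^-(N)-\mathcal I_k^+(N;b).$$

*Proof.* We may assume that the right side is finite, so $\tau_{k+1}>0$. Pass to a subsequence along which the numbers of positive and of negative $t_i$, $i\in\mathcal J$, are constant, and the bounded quantities $\hat\tau_i=-1/t_i$ converge. For $t_i<0$ the limit is $\tau_i$. Fix a small $\varepsilon>0$.

*Step 1: a change of measure.* Put
$$\sigma(\gamma)=\lambda+\nu\Big[\frac D{(1+\gamma D)(1+\gamma_*D)}\Big]=\frac{\gamma f'(\gamma)}{\alpha(\gamma-\gamma_*)}.$$
The second equality follows from (2.2) and $f'(\gamma_*)=0$. There are two kinds of $j\in\mathcal P$.

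- If $\tau_j<b$ and $f'(\tau_j)\ge0$, call $j$ *paired*. Set $\gamma_j=\hat\tau_j$, and define $a_j>0$ by $\sigma(\tau_j)-a_j^2/(\tau_j-\gamma_*)=-\varepsilon/2$.
- Otherwise the hypotheses give a second zero of $f'$ in $(\gamma_*,\tau_j)$. Choose $\gamma_j<\tau_j$ slightly above it, so that $-\varepsilon<\sigma(\gamma_j)<0$.

By (3.4), $\frac12\sum_{j\in\mathcal P}[f(\gamma_j)-f(\gamma_*)]\le\mathcal I_k^+(N;b)+o(1)$.

For an orthonormal family $e=(e_j)_{j\in\mathcal P}$, define a law $\mathbb Q_e$ of $Z$ as follows. The coordinates of the rows, in an orthonormal basis extending $e$, remain independent. For $i\notin\mathcal J$, the coordinate $z_i\cdot e_j$ is $N(0,(1+\gamma_jt_i)^{-1})$. For paired $j$, the coordinate $z_j\cdot e_j$ is uniform on $[a_j\sqrt n,a_j\sqrt n+1]$. All other coordinates are unchanged.

Let $M_0=\lambda_n+\frac1n\sum_{i\notin\mathcal J}t_iz_iz_i^T$. Put $M_j=M_0+t_jz_jz_j^T/n$ for paired $j$, and $M_j=M_0$ for the other $j\in\mathcal P$. Since $\gamma_jt_j=-1$ for paired $j$,
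$$\frac{d\mathbb Q_e}{d\mathbb P}\le e^{o(n)}\prod_{j\in\mathcal P}\exp\Big(\frac n2\big(\nu[\log(1+\gamma_jD)]+\lambda\gamma_j-\gamma_je_j^TM_je_j\big)\Big).\tag{3.6}$$

*Step 2: the index under $\mathbb Q_e$.* Let $\zeta_i$ be the projection of $z_i$ on $e^\perp$. Let $Z_0$ have rows $\zeta_i$, $i\notin\mathcal J$, and let $T_0$ be the corresponding part of $T$. Put $A=\lambda_n+Z_0^TT_0Z_0/n$. Its law is the same under $\mathbb Q_e$ and $\mathbb P$.

Apply Proposition 3.2 with $k=1$, $N=0$, and $\lambda$ decreased by a small constant. It shows that $c\preceq A\preceq C$ with probability $1-e^{-cn}$. The same holds after deleting any one row. Put $G=T_0-T_0Z_0A^{-1}Z_0^TT_0/n$. The Sherman–Morrison formula and concentration of Gaussian quadratic forms give, uniformly in $i\notin\mathcal J$ and in probability,
$$G_{ii}=\frac{t_i}{1+\frac{t_i}n\zeta_i^T(A-t_i\zeta_i\zeta_i^T/n)^{-1}\zeta_i}=\frac{t_i}{1+\gamma_*t_i}+o(1).$$

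Let $Y$ have rows $z_i$, $i\in\mathcal J$, and consider
$$\tilde M=\begin{pmatrix}\operatorname{diag}(\hat\tau_i)&Y/\sqrt n\\Y^T/\sqrt n&M_0\end{pmatrix}.$$
The Schur complement of the first block is $M$. Let $W$ be the Schur complement of the principal submatrix $A$. When $A\succ0$,
$$i(M)=i(W)-\#\{i\in\mathcal J:t_i>0\},\qquad|\det M|=\det A\,|\det W|\prod_{i\in\mathcal J}|t_i|.\tag{3.7}$$
The matrix $W$ is indexed by the disjoint union of $\mathcal J$ and $\mathcal P$. With $h_j=(z_i\cdot e_j)_{i\notin\mathcal J}$, its entries are
$$\hat\tau_i\delta_{ii'}-\tfrac1n\zeta_i^TA^{-1}\zeta_{i'},\qquad\lambda_n\delta_{jj'}+\tfrac1nh_j^TGh_{j'},\qquad n^{-1/2}z_i\cdot e_j-n^{-3/2}\zeta_i^TA^{-1}Z_0^TT_0h_j.$$

We now tilt the rows $\zeta_i$, $i\in\mathcal J$. If $t_i<0$ and $\tau_i\le\gamma_*$, put $\beta_i=\gamma_*+\varepsilon$ for $i\le k$, and $\beta_i=\tau_i-\varepsilon$ for $i>k$. For all other $i\in\mathcal J$ put $\beta_i=\gamma_*$. By Lemma 2.1, $\beta_i=\gamma(\eta_i)$ for some $\eta_i>-c/2$.

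Given $A$, let $\zeta_i$ have law $N(0,(1+\eta_iA^{-1})^{-1})$. Then $\zeta_i^TA^{-1}\zeta_i/n\to\beta_i$ in probability. The logarithm of the likelihood ratio, divided by $d$, tends to
$$\tfrac12\sum_i[U(\eta_i)-U(0)-\alpha\eta_i\beta_i]=\tfrac12\sum_i[f(\beta_i)-f(\gamma_*)]=\mathcal I_k^-(N)+o_\varepsilon(1).$$
The bilinear terms in $W$ are conditionally centered, with variance $O(1/n)$. Hence $W$ converges to a direct sum of the following blocks:
$$\begin{pmatrix}\tau_j-\gamma_*&a_j\\a_j&\sigma(\tau_j)\end{pmatrix}\ \ (j\text{ paired}),\qquad\sigma(\gamma_j)\ \ (\text{other }j\in\mathcal P),\qquad\lim\hat\tau_i-\beta_i\ \ (\text{other }i\in\mathcal J).$$
All blocks are invertible. Each block of the first two kinds has one negative eigenvalue. A block of the third kind is negative exactly when $t_i>0$, or when $i\le k$ and $\tau_i\le\gamma_*$. So (3.7) gives $i(M)=k$ with probability tending to one.

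Apply the same computation to $M_j$, with $\varepsilon$ added to the diagonal entries indexed by $\mathcal P$. The limit is then positive definite, so $M_j\succeq-\varepsilon$.

Let $\mathcal E$ be the event on which:

- $i(M)=k$ and $|\det M|\ge e^{d(f(\gamma_*)-\varepsilon)}\prod_{\mathcal J}|t_i|$;
- for each $j\in\mathcal P$, we have $M_j+2\varepsilon\succeq\varepsilon$, and every compression of this matrix of codimension at most $k$ has determinant at least $e^{d(f(\gamma_*)-\varepsilon)}$.

The determinant bounds follow from $\frac1d\log\det A\to f(\gamma_*)$, (3.7) and interlacing. Undoing the tilt of the rows, we obtain
$$\mathbb Q_e(\mathcal E)\ge\exp\big(-d(\mathcal I_k^-(N)+o_\varepsilon(1))\big).\tag{3.8}$$

*Step 3: return to $\mathbb P$.* The event $\mathcal E$ does not involve $e$, and (3.8) is uniform in $e$ by rotation invariance. We average (3.6) over uniformly random $e$, integrating one $e_j$ at a time.

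On $\mathcal E$, the average of $\exp(-\frac n2v^T(M_j+2\varepsilon)v)$ over a sphere of radius $\sqrt{\gamma_j}$ is at most its average over the ball. That average is at most the full Gaussian integral divided by the volume of the ball, and hence at most
$$\exp\Big(-\frac d2\big[f(\gamma_*)+\log(e\alpha\gamma_j)-2\varepsilon\big]\Big).$$
So on $\mathcal E$ the average of (3.6) is at most $\exp(\frac d2\sum_j[f(\gamma_j)-f(\gamma_*)]+C\varepsilon d)$. Together with (3.8), this gives
$$\mathbb P(\mathcal E)\ge\exp\big(-d(\mathcal I_k^-(N)+\mathcal I_k^+(N;b)+o_\varepsilon(1))\big).$$
Let $\varepsilon\to0$. ∎

## 4 Critical points with fixed index

Weak convergence does not control the quadratic term in (1.3), so we use a finer notion. A sequence of probability measures $\nu_n$ *settles* at $\nu$ if:

- its $p$th moments are bounded and $\nu_n\to\nu$ weakly;
- $\nu_n[uu^Th(D)]$ converges for every $h\in C[-\infty,\infty]$.

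The last limit need not equal $\nu[uu^Th(D)]$. On the other hand, $\nu_n[\psi]\to\nu[\psi]$ for every continuous $\psi=o(|u|^p)$.

Suppose that $\nu$ is stable and $q_n\to q$. Put $\hat D=D\vee(-1/(\gamma_*\vee\bar\gamma))$. Then $\hat D=D$ holds $\nu$-a.s., and it holds everywhere if $\bar\gamma\ge\gamma_*$. For $\gamma<\gamma_*\vee\bar\gamma$, the matrix (1.3) computed from $q_n$, $\nu_n$ and $\hat D$ has a limit $\hat S(\gamma)$. By Lemma 2.3, $\hat S$ is strictly decreasing, so it is singular for at most $r$ values of $\gamma$. Define
$$\hat I_k=\mathcal I_k^-(i(\hat S))+\mathcal I_k^+(i(\hat S);\bar\gamma).$$
For a constant sequence, $\hat I_k=I_k(q,\nu)$. We note that
$$\bar\gamma=\infty,\ \ \lambda\ge0,\ \ k\ge1\quad\Longrightarrow\quad\hat I_k=\infty.\tag{4.1}$$
Indeed, in this case $\hat S\succeq0$ and $\liminf_{\gamma\to\infty}\gamma f'(\gamma)\ge\alpha-1$.

Call $(q,\nu)\in\mathcal M$ *regular* if:

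- $\nu$ has compact support, $\lambda\ne0$, and $f'>0$ at some admissible point;
- $D\ge-1/b$ on $\operatorname{supp}\nu$ for some finite $b>\gamma_*$, with $b>\bar\gamma$ when $\bar\gamma<\infty$.

Let $\Sigma_k^{\rm reg}$ be the supremum of $\Phi-I_k$ over regular pairs.

### 4.1 Upper bound

**Lemma 4.1.** *Consider configurations for which $q_n\to q$ and $L_n$ settles at an absolutely continuous $\nu$. Then $\limsup\frac1d\log\Delta_k$ equals $-\infty$ if $\nu$ is not stable, and is at most $f(\gamma_*)-\hat I_k$ if $\nu$ is stable.*

*Proof.* If $\nu$ is not stable, then $\{i(H)=k\}$ is negligible by Lemmas 2.1 and 2.2. We conclude by the Cauchy–Schwarz inequality and Lemma A.1.

Let $\nu$ be stable. Replacing $D$ with $\hat D$ increases $H$, and so it increases $\mathbb P(i(H)\le k)$. Apply Section 3.1 to the modified matrix, along a subsequence where $i_0=i(H_{11})$ is constant. By (3.2), $i(1+\gamma T)\to i(\hat S(\gamma))-i_0$ for almost every $\gamma<\gamma_*\vee\bar\gamma$. If $i_0>k$, the event is empty. Otherwise, (3.1) and Proposition 3.1 with $k-i_0$ give
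$$\limsup\tfrac1d\log\mathbb P(i(H)\le k)\le-\mathcal I_k^-(i(\hat S)).$$
If $\bar\gamma>\gamma_*$, then $\hat D=D$, and Proposition 3.2 likewise gives
$$\limsup\tfrac1d\log\mathbb P(i(H)\ge k)\le-\mathcal I_k^+(i(\hat S);\bar\gamma).$$
If $\bar\gamma\le\gamma_*$, this last bound is trivial.

Since $i(\hat S)$ is nondecreasing, at most one of the two rates is nonzero. Thus $\limsup\frac1d\log\mathbb P(i(H)=k)\le-\hat I_k$. Apply Hölder's inequality and Lemma A.1, and let the exponent on the determinant tend to infinity. ∎

**Lemma 4.2.** *Let $\nu_n$ settle at a stable $\nu$. Suppose that $q\in\bar Q$, $\nu[sg]=0$, $\nu[\ell]\in\bar E$, $\nu_n[|u|^p]<B$, and $\mathrm{KL}(\nu_n|\mu_q)\to h<\infty$. Then*
$$\Sigma_k^{\rm reg}\ge\frac12\log\frac{e\alpha(1-|q|^2)}{\nu[g^2]}+f(\gamma_*)-\alpha h-\hat I_k.$$

*Proof.* Assume $\hat I_k<\infty$. For each small $\eta>0$ we construct a regular pair $(q',\nu')$. All limits below are taken as $\eta\to0$.

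*Construction.* Put
$$\mathcal O_\eta=\{1+\gamma_*D>\eta,\ D>\inf D\},\qquad F=\Big(1,\ \ell,\ ug,\ |u|^p,\ \frac D{1+\gamma_*D}\Big).$$
The last coordinate is $\nu$-integrable, because $f'(\gamma_*)=0$. Fix a continuous $\chi\ge0$ with compact support in $\mathcal O_0$ and $\nu[\chi]>0$. By Assumption II, the matrices $\nu_n[\chi FF^T]$ converge to an invertible matrix.

Choose $n=n(\eta)$ large. Then choose a compact $K\subset\mathcal O_\eta$ that contains $\operatorname{supp}\chi$ and satisfies $\nu_n[(1+|u|^p)\mathbf 1_{\mathcal O_\eta\setminus K}]\le\eta^2$. The boundary of $\mathcal O_\eta$ is null, so we can arrange that $\nu_n[\mathbf 1_KF]\to\nu[F]$ in every coordinate except $|u|^p$. Set
$$\nu'=a\,\nu_n,\qquad a=\mathbf 1_K+\chi\,(v\cdot F).$$
As $v$ ranges over a neighborhood of zero, $\nu'[F]$ covers a neighborhood of $\nu_n[\mathbf 1_KF]$ of fixed size. We may therefore choose $v\to0$, and $q'\in Q$ with $q'\to q$, such that $\nu'$ is a probability measure and
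$$\nu'[\ell]\in E,\quad\nu'[yg]\ne0,\quad\nu'[wg]=q'\nu'[yg],\quad\nu'[|u|^p]=\nu_n[\mathbf 1_K|u|^p],\quad f_{\nu'}'(\gamma_*)>0.$$
The pair $(q',\nu')$ is regular, and $\nu'\to\nu$ weakly with bounded $p$th moments.

*Entropy.* We have $0\le a\le1+o(1)$ and $\nu_n[(a-1)^2]\to0$. Let $\varrho=d\nu_n/d\mu_q$. Then
$$\mathrm{KL}(\nu'|\mu_q)\le\nu_n[a\log\varrho]+o(1)\le h+o(1).$$
For the second inequality, use $a\le1+o(1)$ on $\{\varrho>1\}$. On $\{\varrho\le1\}$ use the Cauchy–Schwarz inequality and the boundedness of $\varrho\log^2\varrho$. Second moments are bounded, so replacing $q$ with $q'$ changes the entropy by $o(1)$.

*Determinant.* Since $D=\hat D$ on $K$, we have $f_{\nu'}\to f$ and $f_{\nu'}'\to f'$ on $(0,\gamma_*\vee\bar\gamma)$. The shape of $f_{\nu'}'$ then forces $\gamma_*(\nu')\to\gamma_*$ from below. The properties listed after (2.2) give $|f_{\nu'}'|\le C(1+1/\gamma)$ on $(0,\gamma_*]$. Hence $f_{\nu'}(\gamma_*(\nu'))\to f(\gamma_*)$.

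*Index.* Let $S_{\nu'}$ be (1.3) for $(q',\nu')$. The removed set $\{1+\gamma_*D\le\eta\}$ lies in $\{\hat D<0\}$, and it is empty for small $\eta$ if $\bar\gamma>\gamma_*$. Therefore $S_{\nu'}(\gamma)\succeq\hat S(\gamma)-o(1)$, and $S_{\nu'}\to\hat S$ if $\bar\gamma>\gamma_*$. So $i(S_{\nu'})\le i(\hat S)$ eventually at almost every $\gamma$, with equality if $\bar\gamma>\gamma_*$.

Since $\hat I_k<\infty$, the matrix $\hat S$ has index at most $k$ near zero. By monotonicity, the integrands of $\mathcal I_k^-$ for $\nu'$ vanish on a fixed neighborhood of zero, and they are bounded elsewhere. The integrands of $\mathcal I_k^+$ are uniformly bounded and vanish outside a fixed bounded interval. When $\bar\gamma=\infty$, this uses (4.1) and $f'\le\alpha\lambda+\alpha/\gamma$. When $\bar\gamma\le\gamma_*$, they tend to zero. The reverse Fatou lemma now gives $\limsup I_k(q',\nu')\le\hat I_k$. ∎

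**Proposition 4.3.** $\displaystyle\limsup\tfrac1d\log\mathbb E\,\mathrm{Crt}_{n,k}\le\Sigma_k^{\rm reg}$.

*Proof.* Work along a subsequence that attains the limsup, and assume that this is not $-\infty$. By Lemma A.2, we may restrict (2.5) to configurations with $L_n[|u|^p]\le K$ and $L_n[g^2]\ge1/K$.

Consider the statistics $q_n$ and $L_n[\psi]$. Here $\psi$ runs over a countable convergence-determining family of bounded continuous functions, and over the entries of $uu^Th(D)$ for $h$ in a countable dense subset of $C[-\infty,\infty]$. Each statistic is bounded. Partition the ranges of the first $a_n$ statistics into intervals of length $1/a_n$. Let $a_n\to\infty$ so slowly that there are $e^{o(n)}$ cells.

Let $\mathcal C_n$ be the cell that contributes most to (2.5). It is invariant under permutations of the samples. Along a further subsequence, each statistic converges uniformly on $\mathcal C_n$. Thus, for all choices of configurations in $\mathcal C_n$, we have $q_n\to q$, and $L_n$ settles at one measure $\nu$ with the same limits. Moreover $\nu[sg]=0$, $\nu[\ell]\in\bar E$, and $\prod\mathsf p_{q_n}(u_i)=e^{o(n)}\prod\mathsf p_q(u_i)$ uniformly on $\mathcal C_n$.

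We bound the mass of the cell by Csiszár's argument [Cs]. Put
$$Y_n=\int_{\mathcal C_n}|\lambda_n|^{-r}d\mu_q^{\otimes n}.$$
Normalize the integrand to a probability measure, and let $\nu_n$ be its one-sample marginal. Since $\nu_n$ is an average of the $L_n$, it settles at $\nu$ with the same limits, and $\nu_n[|u|^p]<B$.

For configurations, $|\lambda_n|\ge|L_n[ug]|/\sqrt2$. The function $|x|^{-r}$ is locally integrable on $\mathbb R^{r+1}$, and $\mu_q\le C\,N(0,2I)$. By Assumption III, integrating over the last $j_0$ samples leaves a density at most $Cn^r/Y_n$ with respect to $\mu_q^{\otimes(n-j_0)}$. Superadditivity of relative entropy gives
$$(n-j_0)\,\mathrm{KL}(\nu_n|\mu_q)\le\log(Cn^r/Y_n).$$
The other factors in (2.5) are at most $C^n$, so $Y_n\ge C^{-n}$. Along a subsequence the entropies therefore converge to some $h<\infty$. Hence $\nu$ is absolutely continuous, and $\limsup\frac1d\log Y_n\le-\alpha h$. Lemmas 4.1 and 4.2 finish the proof. ∎

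### 4.2 Lower bound

**Proposition 4.4.** $\displaystyle\liminf\tfrac1d\log\mathbb E\,\mathrm{Crt}_{n,k}\ge\Sigma_k^{\rm reg}$.

*Proof.* Fix a regular pair with $I_k<\infty$, and write $N_0=i(S)$. We use $k'$ exceptional samples, where $k'$ and a threshold $\beta$ are chosen as follows.

- If $\bar\gamma=\infty$, take $k'=0$. For $k\ge1$, (4.1) gives $\lambda<0$, and we enlarge $b$ so that $f'<0$ on $[b/2,\infty)$. Put $\beta=b$.
- If $\gamma_*\le\bar\gamma<\infty$, take $k'=k$ and $\beta\in(\bar\gamma,b)$.
- If $\bar\gamma<\gamma_*$, take $k'=(k-N_0(\gamma_*))_+$ and $\beta\in(\bar\gamma,\gamma_*)$.

In the last two cases, continuity gives a point $u^\circ$ with $D(u^\circ)=-1/\beta$. Put $N=N_0+k'\mathbf 1_{\gamma>\beta}$. In all three cases, either $N\ge k$ or $f'<0$ near $b$, and
$$\mathcal I_k^-(N)=\mathcal I_k^-(N_0),\qquad\mathcal I_k^+(N;b)=\mathcal I_k^+(N_0;\beta).$$

Apply the law of large numbers under $\nu$ to the empirical measure and to $\log(d\nu/d\mu_q)$. It gives subsets of $(\operatorname{supp}\nu)^{n-k'}$ on which the empirical measure tends uniformly to $\nu$, and whose $\mu_q^{\otimes(n-k')}$-measure is at least $e^{-n\mathrm{KL}(\nu|\mu_q)-o(n)}$. Place the remaining $k'$ samples within $1/n$ of $u^\circ$, at polynomial cost. Since $\lambda\ne0$, these points are configurations for large $n$, and $q_n\to q$ uniformly.

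It remains to bound $\Delta_k$ along an arbitrary sequence of such configurations. We may assume that $i_0=i(H_{11})$ is constant. By (3.2), $i(1+\gamma T)\to N(\gamma)-i_0$ for almost every $\gamma<b$. Since $I_k<\infty$, we have $i_0\le k$. By interlacing, all but boundedly many eigenvalues of $T$ lie in $[-1/b,C]$. So Proposition 3.3 applies with $k-i_0$.

Use (3.3) at a small $\gamma$ where $S(\gamma)$ is invertible:
$$|\det H_{11}|\prod_{i\in\mathcal J}|1+\gamma t_i|=|\det S_n(\gamma)|\,\frac{\det(1+\gamma\mathsf D)}{\prod_{i\notin\mathcal J}(1+\gamma t_i)}=e^{o(n)}.$$
Hence $|\det H_{11}|\prod_{\mathcal J}|t_i|\ge e^{-o(n)}$, and (3.1) gives
$$\liminf\tfrac1d\log\Delta_k\ge f(\gamma_*)-\mathcal I_k^-(N_0)-\mathcal I_k^+(N_0;\beta).$$
Insert this into (2.5), and let $\beta\downarrow\bar\gamma$ if $\bar\gamma<\infty$. ∎

*Proof of Theorem 1.1.* By Propositions 4.3 and 4.4, the limit exists and equals $\Sigma_k^{\rm reg}$. Lemma 4.2, applied to constant sequences, gives $\Sigma_k\le\Sigma_k^{\rm reg}$. The reverse inequality holds by definition. ∎

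**Example 1.** Let $r=1$ and $\ell=\frac12c(w)(\phi(y)-\phi(w))^2$. The assumptions hold in the following cases.

| Model | $\phi(y)$ | $c(w)$ | $p$ | Range |
|---|---|---|---|---|
| Sigmoid regression [MBB20] | $\tanh y$ or $(1+e^{-y})^{-1}$ | $1$ | $2$ | $\alpha>1$ |
| Theorem 1.2 | $y^2/(1+y^2)$ | $1$ | $2$ | $\alpha>3/2$ |
| Phase retrieval, quartic or as in [MBB26] | $y^2$ | $2$ or $2/(a+w^2)$, $a>0$ | $8$ | $\alpha>3/2$ |

Assumption I is immediate. For Assumption II, restrict a linear relation to the diagonal $y=w$. There $\ell=g=0$, and $D=c\phi'^2$ is nonnegative and nonconstant. In the first list, this eliminates $1$, $|u|^p$ and $(1+\gamma D)^{-1}$. What remains is
$$c_1(\phi(y)-\phi(w))+(c_2y+c_3w)\phi'(y)=0,$$
and two derivatives in $w$ show that this relation is trivial. In the second list, the diagonal leaves $c_1g+c_2(y-w)D=0$. Expanding to second order in $y-w$ gives $c_1+c_2=c_1+2c_2=0$.

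For Assumption III, we have $|g|\ge e^{-C(1+|u|)}|y-w|$ in the first row, which allows every $\kappa<1$. In the other rows, $|g|\ge e^{-C(1+|u|)}|y(y^2-w^2)|$, which allows every $\kappa<2/3$.

It remains to check the density. The Jacobian $\mathsf J$ of $G(u)=ug(u)$ satisfies $|\mathsf J|\ge e^{-C(1+|u|)}|P|$ for a nonzero polynomial $P$ in $y,w,e^y,e^w$. The translates of $P$ span a finite-dimensional space. By Weierstrass preparation and compactness, there is $\delta>0$ such that $\int_{[0,1]^2}|P_1|^{-\delta}\le C\|P_1\|^{-\delta}$ for all $P_1$ in that space. Also $\|P(\cdot+v)\|\ge ce^{-C|v|}$. Summing over unit squares gives $\mathbb E|\mathsf J|^{-\delta}<\infty$.

Now cut off $\{|\mathsf J|\le\eta\}$ smoothly, and integrate by parts along the field $(G')^{-1}\xi$. This gives
$$|\mathbb Ee^{i\xi\cdot G}|\le C\eta^\delta+C\eta^{-2}|\xi|^{-1}.$$
So the characteristic function of $G$ decays polynomially, and a fixed power of it is integrable.

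## 5 Local minima: the earlier bounds are strict

*Proof of Theorem 1.2.* The functions $g$, $yg$ and $D$ are bounded. Constants do not depend on $\alpha$ unless indicated. Put $\omega(\nu)=\nu[D-yg]$. Uniformly in $\nu$, for small $\gamma$,
$$f'(\gamma)=\alpha(\omega+O(\gamma))-1/\gamma,\qquad f(\gamma)=\alpha\gamma(\omega+O(\gamma))-\log(\alpha\gamma)-1.\tag{5.1}$$
So if $\omega\ge c$ and $\alpha$ is large, then $\nu$ is stable, $\gamma_*=O(1/\alpha)$, and $f\ge-C$ on a fixed interval $(0,c')$.

*Step 1: two test measures.* For $q=0$ and $\nu=\mu_0$, symmetry and Gaussian integration by parts give $\nu[sg]=0$, $\omega=0$, and
$$S(0)=\nu[Ds^2-yg]=-\big(\mu_0[(w^2-1)\phi(w)]\big)^2<0.$$
By the entropy inequality, there are $h_0,\delta>0$ such that
$$|q|<\delta,\quad S(0)\ge0\quad\Longrightarrow\quad\mathrm{KL}(\nu|\mu_q)\ge2h_0.\tag{5.2}$$

The functions $1$, $sg$ and $D-yg$ are linearly independent. After decreasing $\delta$, the perturbation used in Lemma 4.2 therefore gives measures $\pi_q$, $|q|<\delta$, with
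$$\pi_q[sg]=0,\qquad\omega(\pi_q)\ge c,\qquad\mathrm{KL}(\pi_q|\mu_q)\le h_0.$$
By (5.2) and Lemma 2.3 they have $S<0$, and so $I_1=0$. Hence $\Sigma_1\ge-\alpha h_0$ for large $\alpha$.

Next take $q=0$ and the uniform measure on two equal small discs centered at $(1,\pm1)$. It has $\nu[sg]=0$, $\omega>0$ and $S(0)>0$. For large $\alpha$ it is stable and has $I_0=0$. Hence $\tilde\Sigma_0\ge\Sigma_0\ge-C_0\alpha$.

*Step 2: near-maximizers.* Let $(q,\nu)\in\mathcal M$ satisfy $S(0)\ge0$ and $\Phi\ge-C_0\alpha-1$. The support of $\rho$ is bounded uniformly in $\alpha$, so $f(\gamma_*)\le C$. Jensen's inequality and the entropy inequality for $|g|^{-1/2}$ give
$$-\log\nu[g^2]\le C(1+\mathrm{KL}(\nu|\mu_q)).$$
It follows that $\mathrm{KL}(\nu|\mu_q)\le C$ for large $\alpha$. These $\nu$ therefore lie in a fixed weakly compact set of absolutely continuous measures, and $\nu[g^2],\nu[D^2]\ge c$. By (5.2),
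$$\tilde\Sigma_0\le-2\alpha h_0+C\log\alpha<\Sigma_1\le\bar\Sigma.$$

For such a pair, let $\gamma_e$ be the maximizer of $f_\nu'$. By (2.2), it is of order $\alpha^{-1/2}$. Stability gives $f_\nu'(\gamma_e)\ge0$, and (5.1) gives $f_{\pi_q}'(\gamma_e)>0$. So every mixture $\nu_t=(1-t)\nu+t\pi_q$ is stable, and
$$f_{\nu_t}(\gamma_*(\nu_t))=\min_{0<\gamma\le\gamma_e}f_{\nu_t}(\gamma)$$
is concave in $t$. Convexity of the entropy and (5.2) now give, for large $\alpha$,
$$\Phi(q,\nu_t)\ge\Phi(q,\nu)+t(\alpha h_0-C)\ge\Phi(q,\nu)+t.\tag{5.3}$$

*Step 3: the gap.* Fix a large $\alpha$. A pair with $I_0<\infty$ has $S(0)\ge0$, so only the pairs of Step 2 matter for $\Sigma_0$. If $I_0>1$, then $\Phi-I_0\le\tilde\Sigma_0-1$.

Suppose that $I_0\le1$. By (5.1), $f'\le-1/(2\gamma)$ on $(0,c/\alpha)$. Hence $S(\gamma_\alpha)\ge0$ for some $\gamma_\alpha>0$ depending only on $\alpha$. Lemma 2.3 and compactness give $S(0)\ge c_\alpha>0$.

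The quantity $S(0)$ is linear in $\nu$ and is bounded below for $\pi_q$. So $\nu_t$ still satisfies $S(0)\ge0$ for some $t=t_\alpha\in(0,1)$. By (5.3), $\Phi(q,\nu)\le\tilde\Sigma_0-t_\alpha$. Therefore $\Sigma_0\le\tilde\Sigma_0-t_\alpha$. ∎

## Appendix A: Determinants and exponential tightness

Write $V=1+L_n[|u|^p]$.

**Lemma A.1.** *Let $1\le a<\infty$. For every configuration, $\|\det H\|_{L^a}\le(C_aV)^{Cd}$. If $V$ is bounded and $L_n$ converges weakly to a stable $\nu$, then*
$$\limsup\tfrac1d\log\|\det H\|_{L^a}\le f(\gamma_*).$$

*Proof.* Let $A$ be the lower right $m\times m$ block of $H$, with singular values $\sigma_j$. The matrix $H-(0\oplus A)$ has rank at most $2r$. So for $\varepsilon\le1$,
$$|\det H|\le\varepsilon^{-r}\|H\|^{2r}\prod_{j\le m}(\sigma_j\vee\varepsilon).$$
All moments of $\|H\|$ are polynomial in $n$ and $V$. The product is at most $(1+\|A\|_1/m)^m$, where the trace norm satisfies
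$$\|A\|_1\le m|\lambda_n|+\tfrac1n\textstyle\sum_i|D(u_i)||z_i|^2.$$
Each $|z_i|^2$ is stochastically dominated by $\chi_m^2$. Jensen's inequality therefore gives $\mathbb Ee^{c\|A\|_1/V}\le C^d$, which proves the first claim.

For the second claim, consider the event that $\|A\|_1\le Km$ and that the spectral measure of $A$ is close to $\rho$. On it, the product is at most $\exp(m\int\log(x\vee\varepsilon)\,d\rho+\varepsilon m)$. By Lemma 2.2, its complement has probability at most $C^de^{-cKd}$. For large $K$, the complement is disposed of by the first claim and the Cauchy–Schwarz inequality. Let $\varepsilon\to0$ and use (2.4). ∎

**Lemma A.2.** *Let $\mathcal Z_n(K)$ be the part of (2.5) where $L_n[|u|^p]>K$ or $L_n[g^2]<1/K$. Then*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\tfrac1d\log\mathcal Z_n(K)=-\infty.$$

*Proof.* Let $\mathsf p$ be the density of $N(0,2I)$. For $q\in\bar Q$ we have $\mathsf p_q(u)\le Ce^{-c|u|^2}\mathsf p(u)$. The inequality of arithmetic and geometric means gives
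$$L_n[g^2]^{-m/2}\le C\,L_n[g^2]^{b_n}\prod_{i\le n-j_0}|g(u_i)|^{-\kappa},\qquad b_n=\frac{\kappa(n-j_0)-m}2\ge cn.$$
By Lemma A.1, the integrand in (2.5), multiplied by $C_n$, is at most
$$\Big(C^nV^{Cd}L_n[g^2]^{b_n}e^{-cnL_n[|u|^2]}\Big)\cdot\Big(|L_n[ug]|^{-r}\prod_{i\le n-j_0}|g(u_i)|^{-\kappa}\prod_{i\le n}\mathsf p(u_i)\Big).$$
The second factor has integral at most $C^n$. This follows from Assumption III, integrating over the last $j_0$ samples first.

If $p=2$, then $L_n[g^2]\le CV$ and the exponential dominates every power of $V$. If $p>2$, then $V\le1+B$. In both cases the first factor is at most $\varepsilon_K^n$ on the region in question, where $\varepsilon_K\to0$ as $K\to\infty$. ∎
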